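\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{Network Revenue Management with and without Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network revenue management, customers arrive online and request itineraries that use several flight legs. For one leg, the optimal competitive ratio and its optimal tradeoff against a forecast are known. For networks, even the ratio without a forecast was known only asymptotically or in a few special cases. We characterize it exactly for every catalog of products, assuming fractional acceptance or large capacities. A ratio is attainable if and only if an explicit convex system in one-dimensional price functions is feasible. The characterization extends to advice: for every frequency table of predicted sales, it gives the Pareto frontier between competitiveness and a form of consistency that also protects partly correct forecasts. It also extends to customers who can be served in several ways, where static bid prices turn out to be optimal for every catalog. We solve the system in closed form for itineraries of at most $L$ legs and fares in $[1,\theta]$. This gives the exact ratio for hub-and-spoke networks, and for fractional online hypergraph matching of every rank.
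\end{abstract}

\section{Introduction}

The theory of revenue management started with a single flight, but airlines sell itineraries. A connecting passenger takes a seat on two flights, and a hotel guest takes a room for several nights. Accepting one customer can therefore displace several others. Network revenue management asks how to make such decisions before the remaining demand is known \citep{talluri}.

For a single leg, the worst-case theory is exact. With fares $0=f_0<f_1<\dots<f_m$, \citet{ball} showed that the best competitive ratio is $[\sum_j(1-f_{j-1}/f_j)]^{-1}$. \citet{bkk} gave the seller a forecast of unknown quality. For every forecast, they found the Pareto frontier between \emph{consistency}, the performance when the forecast is right, and \emph{competitiveness}, the performance in the worst case. They left networks as an open problem.

One obstacle is that the advice-free endpoint of the network frontier was unknown. With at most $L$ legs per itinerary and fares in $[1,\theta]$, the optimal ratio has order $1/\log(2L\theta)$ \citep{awerbuch,buchbinder}. With a single fare it is $1/2$ for $L=2$ \citep{gamlath} and $(1+o(1))/\ln L$ for large $L$ \citep{trobst}. To our knowledge, the exact value was open for two legs with a range of fares, and for three legs with one fare. These small cases are the ones that arise in airlines.

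\subsection{Main Contributions}

We describe a problem by a \emph{catalog}, which lists the fares of the products and how much they consume of each class of legs. A guarantee must hold on every network built from the catalog. Like \citet{ball} and \citet{bkk}, we allow fractional acceptance, which costs little when capacities are large. The following example illustrates the results.

\begin{example}
Fares range from \$100 to \$800. On a single leg, the optimal competitive ratio is $1/(1+\ln 8)\approx0.325$. If itineraries may have two legs, we show that it is $1/(1+b+e^{-b})\approx0.226$, where $b=2\ln(\sqrt8+\sqrt7)$. Now suppose that the airline has a predicted sales plan and settles for competitiveness $0.2$. Dividing each cabin between the plan and the best advice-free algorithm gives consistency about $0.313$. This is optimal, in the sense of Definition~\ref{def:guarantee}, if the plan fills every leg with \$800 local passengers. If the plan only contains fares up to \$300, our algorithm attains consistency $0.49$.
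\end{example}

\textbf{The Pareto Frontier.} For every catalog and every frequency table of predicted sales, we give a necessary and sufficient condition for a pair of consistency and competitiveness levels to be attainable (Theorem~\ref{thm:main}). Without advice the condition is short. A ratio $\gamma$ is attainable exactly when each class $k$ has a nondecreasing function $g_k\ge0$ with $\int_0^\infty g_k(z)z^{-2}dz\le1$ such that every product, with fare $f$ and consumptions $a_j$, satisfies
\[
\sum_j a_jz_j\ge f\quad\Longrightarrow\quad\sum_j a_jg_{k(j)}(z_j)\ge\gamma f .
\]
A single family of hard instances proves necessity for all catalogs. The matching algorithm is deterministic and solves one small convex program per customer.

\textbf{Closed Forms.} We solve this system for at most $L$ legs and fares in $[1,\theta]$, for all $L$ and $\theta$ (Theorem~\ref{thm:closed}). We also derive an explicit guarantee for every plan, and the exact frontier for the worst plan (Corollary~\ref{cor:advice}).

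\textbf{Optimal Bid-Price Policies.} We then let each customer present a menu of acceptable products, and again characterize the optimal competitive ratio of every catalog (Theorem~\ref{thm:menu}). It is attained by a bid price for each leg that depends only on the fraction of that leg already sold. Thus the online primal-dual method is exactly optimal for this whole family of packing problems. As a special case, we obtain the optimal ratio for fractional matching in $k$-uniform hypergraphs under vertex arrivals for every $k\ge4$. It was previously known for $k\le3$.

\textbf{Scope.} Our upper bounds use networks with many legs of each class, so a particular small network may admit a better guarantee. Our notion of consistency is stronger than that of \citet{bkk}, because it also applies when only part of the forecast is right. Our algorithms therefore meet their notion as well. For their notion we prove an upper bound (Proposition~\ref{prop:weak}) but do not determine the exact frontier.

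\subsection{Additional Related Work}

\textbf{Exact Competitive Ratios.} Tight ratios have been found one model at a time. They include $1-1/e$ for matching and AdWords \citep{kvv,kp,msvv}, the fare-dependent ratios of \citet{ma} for products that use one resource, and $1/(1+\ln\theta)$ for online knapsack \citep{zhou}. \citet{gamlath} treated graphs under edge arrivals. \citet{borst} proved that $(e-1)/(e+1)$ is optimal for $3$-uniform hypergraphs under vertex arrivals, and noted how little is known for other small ranks. Our hard instances build on two ideas from this work. From \citet{gamlath} we take a growing network that is rematched in every round and may stop at any time. From \citet{borst}, following \citet{kvv}, we take parallel copies that hide the right choice from a menu. What we add is a linear program that designs the instance for an arbitrary catalog, and whose dual yields the algorithm.

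\textbf{Algorithms with Advice.} Online allocation with advice goes back to \citet{mahdian}. Recent tradeoffs for matching and AdWords are due to \citet{choo} and \citet{lindermayr}, and \citet{golrezaei} study set-valued advice for one resource. In all of these models, an accepted request uses a single resource.

\textbf{Other Work.} Our bid-price analysis follows the primal-dual method \citep{msvv,buchbinder}, and \citet{eghbali} optimize price functions by convex programming. Our accept/reject algorithm combines fare proration \citep{talluri} with the threat-based reasoning of \citet{elyaniv}. \citet{kmps} derive online algorithms from martingales generated by the offline optimum, whereas the martingales here are dual prices. The closed form relies on a theorem of \citet{wang}. For a single fare, our constant coincides with the one that \citet{vovk} obtained, with the same tool, for the harmonic mean of dependent $p$-values.

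\section{Model}

A \emph{catalog} $\C$ consists of finitely many \emph{leg classes} $k$ and finitely many \emph{product types} $\tau$. A type has a fare $f_\tau>0$ and a nonempty finite set of \emph{slots} $j\in\tau$. Each slot belongs to one type, and has a class $k(j)$ and a consumption $a_j>0$. We write $L$ for the largest number of slots in a type, and $a\cdot z$ for $\sum_{j\in\tau}a_jz_j$.

A \emph{network} is a finite set of legs $i$, each with a class $k_i$ and a capacity $n_i>0$. A \emph{product} $p$ is a type $\tau$ whose slots are filled by distinct legs $i(j)$ of the right classes. Selling one unit of it earns $f_p=f_\tau$ and uses $a_j$ units of leg $i(j)$ for every $j\in\tau$.

\subsection{Applications}

In an airline, a class can be a city pair and its legs the individual departures. The catalog then records the route map and the fares. A hub-and-spoke system can also be described with two classes, inbound and outbound. General consumptions give the online multidimensional knapsack problem. Unit fares, consumptions and capacities give hypergraph matching under edge arrivals. The menus of Section~\ref{sec:menu} add vertex arrivals, AdWords and flexible products.

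\subsection{Advice, Online Algorithms, and Performance Metrics}

\begin{definition}
An \emph{instance} $I$ is a finite sequence of customers, each requesting one product. Let $D_p$ be the number who request $p$. A \emph{hindsight solution} is a real vector $o$ with $0\le o_p\le D_p$ that respects all capacities. The largest value of $\sum_pf_po_p$ is $\Opt(I)$.
\end{definition}

An online algorithm, possibly randomized, knows the network and the advice. It irrevocably accepts a fraction $x\in[0,1]$ of each arriving customer and never exceeds a capacity. Its revenue is $\Rev(I)$. As in \citet{bkk}, the advice is a prediction of the optimal solution.

\begin{definition}
An \emph{advice}, or \emph{plan}, is a vector $A$ of nonnegative integer sales $A_p$ that respects all capacities. A \emph{frequency table} is a vector $U=(U_j)\ge0$ with $\sum_{j:k(j)=k}U_j\le1$ for every class $k$. The plan \emph{fits} $U$ if, for every leg $i$ and slot $j$, it uses at most $U_jn_i$ units of leg $i$ through slot $j$.
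\end{definition}

Every plan fits some table once the classes are refined, for instance by giving each leg its own class. A type is \emph{planned} if $U_j>0$ for all its slots. Only these types can occur in a plan that fits $U$, so we set $U_j=0$ on the slots of all other types.

\begin{definition}\label{def:guarantee}
Let $0\le\gamma\le\beta\le1$. An algorithm has the \emph{$(\beta,\gamma)$-guarantee} if every instance satisfies
\[
\E[\Rev(I)]\ \ge\ V(I):=\max_o\sum_pf_p\big[\gamma o_p+(\beta-\gamma)\min\{o_p,A_p\}\big],
\]
where $o$ ranges over hindsight solutions. The pair $(\beta,\gamma)$ is \emph{attainable} for $(\C,U)$ if such an algorithm exists for every network and every plan that fits $U$.
\end{definition}

The benchmark counts correctly predicted sales at rate $\beta$ and other sales at rate $\gamma$. Choosing $o$ optimal shows that the algorithm is $\gamma$-competitive. Choosing $o_p=\min\{D_p,A_p\}$ gives
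\[
\E[\Rev(I)]\ge\beta\sum_pf_pA_p-\beta\sum_pf_p(A_p-D_p)^+ .
\]
So the algorithm earns $\beta\,\Opt(I)$ when $A$ is an optimal hindsight solution, which is consistency in the sense of \citet{bkk}, and the bound degrades linearly with the forecast error. This matters on a large network, where no forecast is right on every leg. For $U=0$, attainability just means that the competitive ratio $\gamma$ can be achieved.

\begin{remark}
Fractions can be rounded in the usual way. Simulate the fractional algorithm, and accept each customer with probability $(1-\epsilon)x$ if capacity permits. If all capacities are at least a large constant times $\epsilon^{-2}\ln(2L/\epsilon)\max_ja_j$, a Chernoff bound shows that each customer is blocked with probability at most $\epsilon$. At least a $1-2\epsilon$ fraction of the revenue is kept in expectation.
\end{remark}

\subsection{Price Certificates}

We write $g_j$ for $g_{k(j)}$.

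\begin{definition}
A \emph{certificate} for $(\beta,\gamma)$ consists of bounded, nondecreasing, right-continuous functions $g_k:[0,\infty)\to[0,\infty)$ and numbers $\lambda_j\ge0$ such that
\begin{align}
&\int_0^\infty\frac{g_k(z)}{z^2}\,dz+\sum_{j:k(j)=k}U_j\lambda_j\le1&&\text{for all }k,\tag{C1}\label{C1}\\
&a\cdot z\ge f_\tau\ \Longrightarrow\ \sum_{j\in\tau}a_jg_j(z_j)\ge\gamma f_\tau&&\text{for all }\tau,\ z\ge0,\tag{C2}\label{C2}\\
&\int_0^1\Big(\beta f_\tau-\sum_{j\in\tau}a_jg_j(z_j/u)\Big)^+du\le(f_\tau-a\cdot z)^++\sum_{j\in\tau}a_j\lambda_jz_j&&\text{for planned }\tau,\ z\ge0.\tag{C3}\label{C3}
\end{align}
\end{definition}

These conditions are jointly convex in $(g,\lambda,\beta,\gamma)$, and \eqref{C1} forces $g_k(0)=0$.

For intuition, think of $z_j$ as the bid price of a leg, and of $g(z)$ as the amount per seat that the seller owes the benchmark once that price reaches $z$. A customer is rejected when $a\cdot z\ge f_\tau$, and \eqref{C2} says that the debts then cover the lost sale. A nonnegative martingale starting at $z_0$ reaches $z$ with probability at most $z_0/z$, which explains the weight $z^{-2}$. Finally, $\lambda_j$ is capacity held in reserve for each planned unit.

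\section{The Consistency-Competitiveness Pareto Frontier}\label{sec:pareto}

\begin{theorem}\label{thm:main}
For every catalog $\C$ and frequency table $U$, the pair $(\beta,\gamma)$ is attainable if and only if it has a certificate. Given a certificate, the deterministic Algorithm~1 has the $(\beta,\gamma)$-guarantee on every network and every plan that fits $U$.
\end{theorem}

We first construct hard instances from the solutions of a linear program. We then show that the dual of this program yields a certificate, and finally turn a certificate into an algorithm.

\subsection{Hard Instances}\label{sec:hard}

Fix $\rho>1$ and a positive integer $M$, and let $\delta=1-1/\rho$. A \emph{configuration} $c$ consists of a type $\tau$, a \emph{level} $\ell_j\in\{-M,\dots,M\}$ for each $j\in\tau$, and a status, marked or unmarked. Only planned types can be marked. Let $f_c=f_\tau$, let $v_c=\beta f_c$ if $c$ is marked and $v_c=\gamma f_c$ otherwise, and put
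\[
\sigma_c=\Big(f_c-\sum_{j\in\tau}a_j\rho^{\ell_j}\Big)^+,\qquad d_c=M-\max_{j\in\tau}\ell_j .
\]

The instance will proceed in rounds, with every leg moving up one level per round. The variable $\mu_k$ is the share of class $k$ in the network, and $m_c$ is the demand for configuration $c$. The variable $o_{cd}$, for $0\le d\le d_c$, is the part of this demand that the benchmark serves if the instance ends $d$ rounds later. All variables are nonnegative.
\begin{equation}\tag{LP}\label{LP}
\begin{aligned}
\max\quad&\delta\sum_{c,d}\rho^{-d}v_co_{cd}-\sum_c\sigma_cm_c\\
\text{s.t.}\quad&\sum_{c,d}\ \sum_{j\in c:\,k(j)=k,\ \ell_j+d=\ell}a_j\rho^{-d}o_{cd}\le\mu_k\rho^{-\ell}&&\text{for all }k,\ \ell\qquad\text{(capacity)}\\
&\sum_{\text{marked }c\ni j}a_j\rho^{\ell_j}m_c\le U_j\mu_{k(j)}&&\text{for planned }j\quad\text{(table)}\\
&o_{cd}\le m_c,\qquad\sum_k\mu_k=1 .
\end{aligned}
\end{equation}

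Take a feasible solution and large integers $T>2M$, $S$ and $n$. For each class $k$ and each integer $s$ with $-M\le s<T+M$, the network has a \emph{cohort} $(k,s)$ of $\lceil S\mu_k\rho^s\rceil+L$ legs of class $k$ and capacity $n$. In round $t$ this cohort is at level $t-s$.

In round $t\in\{0,\dots,T-1\}$, one \emph{batch} $(c,t)$ arrives for each configuration $c$. Consider all products of the type of $c$ that fill each slot $j$ from cohort $(k(j),t-\ell_j)$. The batch contains the same number of customers for each of these products, as many as possible subject to a total of at most $nS\rho^tm_c$. Its size is thus $nS\rho^tm_c-O(1)$ as $n\to\infty$. By symmetry, the load of each slot is spread evenly over its cohort.

Let $I_t$ consist of rounds $0,\dots,t$. Let the plan $A$ consist of all customers in marked batches of $I_{T-1}$. Through slot $j$, the plan uses at most $\sum_{\text{marked }c\ni j}a_jnS\rho^{s+\ell_j}m_c\le U_jnS\mu_k\rho^s$ units of cohort $(k,s)$. Hence $A$ fits $U$, and in particular respects all capacities.

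\subsection{LP-based Upper Bound}

\begin{lemma}\label{lem:lp}
If $(\beta,\gamma)$ is attainable, then \eqref{LP} has value at most $1$ for all $\rho$ and $M$.
\end{lemma}

\begin{proof}
Let $t\ge2M$. In $I_t$, serve a fraction $o_{cd}/m_c$ of every customer in batch $(c,t-d)$, for all $c$ with $m_c>0$ and all $d\le d_c$. By the capacity constraint, this uses at most $nS\mu_k\rho^{t-\ell}$ units of cohort $(k,t-\ell)$, so it is a hindsight solution. The customers served from marked batches belong to the plan. Therefore
\begin{equation}\label{eq:bench}
V(I_t)\ge nS\rho^t\sum_{c,d}\rho^{-d}v_co_{cd}-O(1)\qquad(n\to\infty).
\end{equation}

Give $I_t$ the weight $w_t=\delta\rho^{-t}$ for $t<T-1$, and let $w_{T-1}=\rho^{-(T-1)}$. Then $\sum_{t'\ge t}w_{t'}=\rho^{-t}$. The expected fraction $x_e$ that an online algorithm accepts of a customer $e$ is the same in every $I_t$ that contains $e$. If $e$ belongs to batch $(c,t)$ and $s_j=t-\ell_j$ are the cohort indices of its legs, then
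\[
\rho^{-t}f_cx_e\le\rho^{-t}\sigma_c+\sum_ja_j\rho^{-s_j}x_e .
\]
Sum this over all customers and use the capacity of each leg in $I_{T-1}$. Writing $s(i)$ for the cohort index of leg $i$, we get
\begin{equation}\label{eq:alg}
\sum_tw_t\,\E[\Rev(I_t)]\le nST\sum_c\sigma_cm_c+n\sum_i\rho^{-s(i)} .
\end{equation}
Here $\sum_i\rho^{-s(i)}=S(T+2M)+O(1)$ as $S\to\infty$. Combine \eqref{eq:bench} and \eqref{eq:alg} with the guarantee, divide by $nS$, and let first $n$ and then $S$ tend to infinity:
\[
(T-2M)\,\delta\sum_{c,d}\rho^{-d}v_co_{cd}\le T\sum_c\sigma_cm_c+T+2M .
\]
Dividing by $T$ and letting $T\to\infty$ completes the proof.
\end{proof}

The bound holds even for an algorithm that knows the whole sequence $I_{T-1}$ and is ignorant only of where it will be cut off. The next lemma completes the ``only if'' part of Theorem~\ref{thm:main}. Its proof, in Appendix~\ref{app:pareto}, identifies the dual of \eqref{LP} with a discretized certificate.

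\begin{lemma}\label{lem:dual}
If \eqref{LP} has value at most $1$ for all $\rho$ and $M$, then $(\beta,\gamma)$ has a certificate.
\end{lemma}

\begin{remark}\label{rem:unit}
Suppose $U=0$ and all $a_j=1$. Then the upper bound holds for every fixed integer capacity $n$, including $n=1$, and against the integral optimum. Indeed, the proof of Lemma~\ref{lem:dual} then uses only configurations with $\sigma_c=0$, and only $d=0$, so we may restrict \eqref{LP} to these. Let batch $(c,t)$ consist of $n$ customers for each of $\lfloor S\rho^to_{c0}\rfloor$ products. The capacity constraint lets us choose all products of a round to be leg-disjoint, so the last round is an integral hindsight solution. The proof of Lemma~\ref{lem:lp} goes through without letting $n\to\infty$.
\end{remark}

\subsection{Optimal Algorithm}

Fix a certificate. The algorithm \emph{marks} the first $A_p$ customers of each product $p$. A marked customer has \emph{target} $v=\beta f_p$, and any other customer has target $v=\gamma f_p$. On arrival, the target is prorated into \emph{shares} $y_j\ge0$ with $a\cdot y=v$, whether or not the customer is accepted. This splits the benchmark into single-leg problems.

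Each leg $i$ has two state variables. The function $N_i(s)$ is the total consumption requested on $i$ by past customers whose share on $i$ exceeded $s$. The number $r_i$ is the capacity that is neither sold nor reserved. Let $\xi$ be uniform on $(0,1)$, and define
\begin{align*}
P_k(z,s)&=\Pr[g_k(z/\xi)>s],\\
\Lambda_i(z)&=\int_0^\infty\Big[\min\{n_i,N_i(s)\}+(n_i-N_i(s))^+P_{k_i}(z,s)\Big]ds-r_iz .
\end{align*}
The \emph{liability} of leg $i$ is $\Lambda_i^*=\sup_{z\ge0}\Lambda_i(z)$. The integral is the expected single-leg optimum if unlimited demand with share $g_{k_i}(z/\xi)$ were still to come. The term $r_iz$ values the free capacity at price $z$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Prorate and Cover}

\smallskip
\textbf{Initialize:} $N_i\equiv0$ and $r_i=n_i\big(1-\sum_{j:k(j)=k_i}U_j\lambda_j\big)$ for every leg $i$.

\textbf{For} each customer, with type $\tau$, legs $i(j)$ and target $v$:
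\begin{enumerate}
\item Set $\lambda_j'=\lambda_j$ if the customer is marked, and $\lambda_j'=0$ otherwise.
\item For $x\in[0,1]$ and $y\ge0$ with $a\cdot y=v$, consider the update
\[
N_{i(j)}(s)\leftarrow N_{i(j)}(s)+a_j\mathbf 1\{s<y_j\},\qquad r_{i(j)}\leftarrow r_{i(j)}+a_j(\lambda_j'-x)\qquad(j\in\tau).
\]
\item Choose $(x,y)$ to maximize $f_\tau x$ minus the total liability after the update. Accept the fraction $x$ and perform the update.
\end{enumerate}
\end{minipage}}
\end{center}

The key step is that a new customer can always be paid for. We prove it in Appendix~\ref{app:pareto} by a minimax argument.

\begin{lemma}\label{lem:step}
Suppose all liabilities are finite. Then Step 3 is a convex program with an optimal solution, and this solution increases the total liability by at most $f_\tau x$.
\end{lemma}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
We have
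\[
\int_0^\infty P_k(z,s)\,ds=\E\,g_k(z/\xi)=z\int_z^\infty g_k(w)w^{-2}dw .
\]
By \eqref{C1}, all liabilities are therefore initially zero. By Lemma~\ref{lem:step}, the revenue is at all times at least $\sum_i\Lambda_i^*$.

Since $\Lambda_i(z)\ge-r_iz$ and the liability is finite, $r_i\ge0$. Because the plan fits $U$, marked customers never release more capacity than was reserved. So $r_i$ is at most the unsold capacity, and the algorithm is feasible.

Now take a hindsight solution $o$. Spread each $o_p$ over the customers $e$ of product $p$ as fractions $o_e\in[0,1]$, marked customers first. The value of $o$ in Definition~\ref{def:guarantee} is then $\sum_ev_eo_e$. Let $a_{ei}$ and $y_{ei}$ be the consumption and the share of $e$ on leg $i$. Then
\[
\sum_ev_eo_e=\sum_i\int_0^\infty\sum_{e:\,y_{ei}>s}a_{ei}o_e\,ds\le\sum_i\int_0^\infty\min\{n_i,N_i(s)\}\,ds=\sum_i\Lambda_i(0)\le\Rev(I).\qedhere
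\]
\end{proof}

The algorithm uses the plan only through the marks. The plan may therefore be revised during the sale, as long as the marked customers fit $U$. The guarantee then holds with rate $\beta$ on the marked customers.

\section{Closed Forms}\label{sec:closed}

Let $\C(L,F)$ have one class and unit consumptions, with a type for each fare in $F$ and each number of slots up to $L$. By Theorem~\ref{thm:main}, its optimal competitive ratio is $1/K(L,F)$, where
\begin{equation}\label{eq:K}
K(L,F)=\min_g\Big\{\int_0^\infty\frac{g(z)}{z^2}dz\ :\ \sum_{j=1}^Lg(z_j)\ge f\ \text{ whenever }\ \sum_{j=1}^Lz_j\ge f\in F\Big\}.
\end{equation}
Shorter itineraries add no constraints, because $g(0)=0$. For $L=1$ the best function is $\lfloor z\rfloor_F$, the largest fare not exceeding $z$ (zero if there is none). This recovers the ratio of \citet{ball}.

The ratio is the same for \emph{layered} networks, in which the $j$-th slot has its own class $j$. To see this, average the $L$ functions of a certificate, and average \eqref{C2} over the cyclic shifts of $z$. For $L=2$ these are the hub-and-spoke networks.

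We also allow $F=[1,\theta]$. The analysis of Algorithm~1 does not need finitely many fares. Upper bounds follow from finite subsets $F'$ that contain $1$ and $\theta$ and have consecutive ratios at most $1+\epsilon$. If $g$ is feasible in \eqref{eq:K} for $F'$, then $(1+\epsilon)g$ is feasible for $[1,\theta]$.

\subsection{The Optimal Competitive Ratio}

\begin{theorem}\label{thm:closed}
For $L\ge1$ and $\theta\ge1$, define
\[
\chi(b)=e^{-b}(e^b+L-1)^2,\qquad\kappa(b)=1+b+(L-1)e^{-b}.
\]
Let $b_1$ be the largest root of $\chi(b)=L\kappa(b)$, and let $b_\theta$ be the largest root of $\chi(b)=\theta\chi(b_1)$. Then
\[
K(L,[1,\theta])=\kappa(b_\theta).
\]
\end{theorem}

The proof is in Appendix~\ref{app:closed}. For $L=1$ the formula gives $1+\ln\theta$. For $L=2$ it gives
\[
K(2,[1,\theta])=1+2\ln\big(\sqrt\theta+\sqrt{\theta-1}\big)+\big(\sqrt\theta-\sqrt{\theta-1}\big)^2 .
\]
This equals $2$ at $\theta=1$, in agreement with \citet{gamlath}, and it is $1+\ln(4\theta)+o(1)$ for large $\theta$. Asymptotically, allowing one connection costs as much as widening the fare range by a factor of four. Some optimal ratios $1/K$, rounded to three digits, are as follows.

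\begin{center}
\begin{tabular}{lcccc}
\toprule
&$L=1$&$L=2$&$L=3$&$L=4$\\
\midrule
$\theta=1$&1&0.500&0.364&0.311\\
$\theta=8$&0.325&0.226&0.194&0.178\\
\bottomrule
\end{tabular}
\end{center}

By Remark~\ref{rem:unit}, $1/\kappa(b_1)$ is also the optimal ratio for fractional matching in $L$-uniform hypergraphs under edge arrivals.

\subsection{The Value of Advice}

Write $K=K(L,F)$ and
\[
\lambda(f)=\int_f^\infty\big(\beta f-\gamma\lfloor z\rfloor_F\big)^+z^{-2}\,dz\ \le\ \beta-\gamma .
\]

\begin{corollary}\label{cor:advice}
Consider a network for $\C(L,F)$ and a plan that gives a fraction $U_i(f)$ of leg $i$ to products of fare $f$. The $(\beta,\gamma)$-guarantee can be achieved if
\begin{equation}\label{eq:explicit}
\gamma K+\sum_fU_i(f)\lambda(f)\le1\qquad\text{for every leg }i.
\end{equation}
For $L=1$ and finite $F$, this condition is also necessary for attainability with the corresponding table. For every $L$, the pair $(\beta,\gamma)$ is attainable for all tables if and only if $\beta\le1-\gamma(K-1)$.
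\end{corollary}

The line $\beta=1-\gamma(K-1)$ is achieved by giving a fraction $\gamma K$ of each leg to the advice-free algorithm and the rest to the plan. It is optimal when the plan consists of local passengers at the top fare. Plans with lower fares allow more. If $F=[1,\theta]$ and $\beta f\le\gamma\theta$, then $\lambda(f)=\beta-\gamma-\gamma\ln(\beta/\gamma)$, which gives the last claim of Example~1.

For the worst plan, the weaker notion of consistency of \citet{bkk} permits only a small improvement.

\begin{proposition}\label{prop:weak}
Let $F=[1,\theta]$ with $\theta\ge2$. There are a network and a plan such that any $\gamma$-competitive algorithm that earns $\beta\,\Opt(I)$ whenever the plan is an optimal hindsight solution has
\[
\beta\le1-\gamma\ln(L\theta)\le1-\gamma(K-1)+\gamma\ln K(L,\{1\}).
\]
\end{proposition}

\section{Optimal Bid-Price Policies for Menus}\label{sec:menu}

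Now let each customer present a finite \emph{menu} of products, any one of which she will accept. Both the algorithm and the hindsight solution choose fractions $x_p\ge0$ of the products on the menu, with $\sum_px_p\le1$. There is no advice in this section.

\begin{theorem}\label{thm:menu}
With menus, the competitive ratio $\gamma$ is attainable for $\C$ if and only if there are bounded, nondecreasing, right-continuous functions $g_k\ge0$ with $\int_0^\infty g_k(z)z^{-2}dz\le1$ and
\begin{equation}\tag{C4}\label{C4}
\gamma f_\tau-\sum_{j\in\tau}a_jg_j(z_j)\le(f_\tau-a\cdot z)^+\qquad\text{for all }\tau,\ z\ge0 .
\end{equation}
In that case it is attained by a static bid-price policy. Namely, there are convex functions $\Psi_k$ such that it suffices to serve each customer so as to maximize revenue minus $\sum_in_i\Psi_{k_i}(q_i)$, where $q_i\le1$ is the fraction of leg $i$ sold.
\end{theorem}

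The bid price of a leg is the slope of $\Psi_k$. The proof is in Appendix~\ref{app:menu}. Its hard instance runs many copies of the instance of Section~\ref{sec:hard}, and each menu hides the one copy that is about to stop.

Known ratios follow by substitution. For $\C(1,F)$, the smallest function satisfying \eqref{C4} is $g(z)=\max_{f\in F}(\gamma f-(f-z)^+)^+$. The condition becomes
\[
-\sum_j\ln\big(1-\gamma(1-f_{j-1}/f_j)\big)\le1 .
\]
This gives the ratio of \citet{ma}, and $1-1/e$ for one fare. For $\C(2,\{1\})$, the function $\min\{\gamma,(z-(1-\gamma)/2)^+\}$ attains the ratio $(e-1)/(e+1)$ of \citet{borst}. In the single-fare case, menus thus lower the ratio for $L=1$ and $L=2$. From three legs on they cost nothing.

\begin{corollary}\label{cor:hyper}
For $L\ge3$, the optimal competitive ratio of $\C(L,[1,\theta])$ with menus is $1/\kappa(b_\theta)$. In particular, for every $k\ge4$, the optimal ratio for fractional matching in $k$-uniform hypergraphs under vertex arrivals is $1/\kappa(b_1)$, evaluated at $L=k-1$.
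\end{corollary}

\section{Conclusion and Future Work}

Worst-case network revenue management reduces to choosing one function of one variable for each class of legs. This determines the optimal competitive ratio of every catalog, with or without menus. For accept/reject decisions, it also determines the frontier for every frequency table.

Several questions remain. We do not know the exact network frontier when consistency is required only for a perfectly accurate forecast. We have not combined menus with advice. It would also be useful to understand how much better one can do on a fixed network with few legs, and with small capacities and indivisible customers.

\appendix

\section{Missing Proofs of Section~\ref{sec:pareto}}\label{app:pareto}

\subsection{Proof of Lemma~\ref{lem:dual}}

\textbf{Duality.} The program \eqref{LP} is feasible and has value at most $1$. Attach multipliers $\delta G_{k\ell}\ge0$ to the capacity constraints and $\lambda_j\ge0$ to the table constraints, and put $\lambda_j=0$ on the remaining slots. After eliminating the multipliers of $o_{cd}\le m_c$, strong duality gives $G$ and $\lambda$ with
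\begin{align}
\delta\sum_\ell\rho^{-\ell}G_{k\ell}+\sum_{j:k(j)=k}U_j\lambda_j&\le1&&\text{for all }k,\label{D1}\\
\delta\sum_{d=0}^{d_c}\rho^{-d}\Big(v_c-\sum_{j\in c}a_jG_{k(j),\ell_j+d}\Big)^+&\le\sigma_c+\mathbf 1\{c\text{ marked}\}\sum_{j\in c}a_j\lambda_j\rho^{\ell_j}&&\text{for all }c.\label{D2}
\end{align}
For an unmarked $c$ with $\sigma_c=0$, the term $d=0$ of \eqref{D2} shows that
\begin{equation}\label{D3}
\sum_{j\in\tau}a_j\rho^{\ell_j}\ge f_\tau\ \Longrightarrow\ \sum_{j\in\tau}a_jG_{k(j),\ell_j}\ge\gamma f_\tau .
\end{equation}

\textbf{Monotonicity.} Let $\bar g=\max_{\tau,\,j\in\tau}f_\tau/a_j$, and define
\[
\tilde G_{k\ell}=\min\Big\{\bar g,\ \min_{\ell\le\ell'\le M}G_{k\ell'}\Big\},\qquad e_k=\delta\sum_\ell\rho^{-\ell}(G_{k\ell}-\tilde G_{k\ell})\ge0 .
\]
On planned slots put $\tilde\lambda_j=\lambda_j+e_{k(j)}$, and elsewhere put $\tilde\lambda_j=0$. We check that $(\tilde G,\tilde\lambda)$ satisfies \eqref{D1}, \eqref{D3}, and \eqref{D2} for marked $c$.
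\begin{itemize}
\item In \eqref{D1}, the first sum falls by $e_k$. The second rises by $e_k\sum_{j:k(j)=k}U_j\le e_k$.
\item The premise of \eqref{D3} is preserved when levels increase, and a single term $a_j\bar g$ already reaches $f_\tau$. So \eqref{D3} holds for $\tilde G$.
\item The left side of \eqref{D2} rises by at most
\[
\sum_ja_j\,\delta\sum_d\rho^{-d}(G-\tilde G)_{k(j),\ell_j+d}\le\sum_ja_j\rho^{\ell_j}e_{k(j)} .
\]
For marked $c$, the last expression is exactly the rise of the right side.
\end{itemize}

\textbf{Passing to the limit.} Let $\hat g_k$ equal $0$ below $\rho^{-M}$, equal $\tilde G_{k\ell}$ on $[\rho^\ell,\rho^{\ell+1})$ for $-M\le\ell<M$, and equal $\tilde G_{kM}$ from $\rho^M$ on. The integral of $z^{-2}$ over $[\rho^\ell,\rho^{\ell+1})$ is $\delta\rho^{-\ell}$. So $(\hat g,\tilde\lambda)$ satisfies \eqref{C1} up to an error $\bar g\rho^{-M-1}$.

Choose a sequence of parameters with $\rho\to1$ and $\rho^M\to\infty$. The functions $\hat g_k$ are nondecreasing and bounded by $\bar g$, and $\tilde\lambda_j\le1/U_j$ on planned slots. By Helly's selection theorem, a subsequence converges pointwise to some $(g,\lambda)$. Fatou's lemma gives \eqref{C1}.

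Fix $z$ with positive coordinates, and round each coordinate down to a power $\rho^{\ell_j}$. The rounded vector tends to $z$, and eventually its levels lie in $\{-M,\dots,M\}$. If $a\cdot z>f_\tau$, then \eqref{D3} gives the conclusion of \eqref{C2} in the limit.

For \eqref{C3}, let $c$ be the marked configuration with levels $\ell_j$. The interval $(\rho^{-d-1},\rho^{-d}]$ has length $\delta\rho^{-d}$. For $u$ in this interval and $d\le d_c$, we have $\hat g_j(z_j/u)\ge\tilde G_{k(j),\ell_j+d}$. Hence the integral in \eqref{C3} for $\hat g$ is at most the left side of \eqref{D2} for $\tilde G$, plus $f_\tau\rho^{-d_c-1}$. This error tends to zero, so bounded convergence gives \eqref{C3}.

Finally, replace each $g_k$ by its right-continuous version. This only increases it, and only on a countable set. Approximating $z$ from above now extends \eqref{C2} and \eqref{C3} to all the required $z\ge0$. \qed

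\subsection{Proof of Lemma~\ref{lem:step}}

For $s>0$, let $h=\inf\{w:g_k(w)>s\}\in(0,\infty]$. Then $P_k(z,s)=\min\{1,z/h\}$. So $P_k$ is concave and continuous in $z$, and nonincreasing in $s$. It vanishes for $s\ge\sup g_k$. It follows that $\Lambda_i(z)$ is concave and continuous in $z$, in every state.

Index the legs of the customer by their slots. Let $\Lambda_j^{x,y}$ be the function of leg $i(j)$ after the update, and define
\[
H(x,y;z)=\sum_{j\in\tau}\Lambda_j^{x,y}(z_j)-f_\tau x .
\]
The legs are distinct, so Step 3 minimizes $\sup_{z\ge0}H(x,y;z)$. A direct calculation gives
\begin{equation}\label{eq:inc}
\Lambda_j^{x,y}(z_j)-\Lambda_j(z_j)=\int_0^{y_j}\min\{a_j,(n_j-N_j(s))^+\}\,\big(1-P_{k(j)}(z_j,s)\big)\,ds+a_j(x-\lambda_j')z_j .
\end{equation}
The integrand is bounded and nondecreasing in $s$. Hence $H$ is convex and continuous in $(x,y)$, which ranges over a compact convex set. It is also concave and continuous in $z$. By the minimax theorem of \citet{sion},
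\[
\min_{x,y}\sup_zH=\sup_z\min_{x,y}H ,
\]
and the minimum on the left is attained by lower semicontinuity. It therefore suffices to find, for each fixed $z$, a pair $(x,y)$ with $H(x,y;z)\le\sum_j\Lambda_j(z_j)$.

Take $x=1$ if $f_\tau>a\cdot z$, and $x=0$ otherwise. The integral in \eqref{eq:inc} is at most $a_j\E(y_j-g_j(z_j/\xi))^+$. Thus
\begin{equation}\label{eq:H}
H-\sum_j\Lambda_j(z_j)\le\sum_ja_j\E\big(y_j-g_j(z_j/\xi)\big)^+-(f_\tau-a\cdot z)^+-\sum_ja_j\lambda_j'z_j .
\end{equation}

To choose $y$, consider the path $Y(h)=(g_j(hz_j))_{j\in\tau}$ for $h\ge0$. It starts at $0$ and is nondecreasing in every coordinate. Fill its jumps with line segments, and extend it beyond its limit in the direction $(1,\dots,1)$. The resulting monotone curve contains a point $y$ with $a\cdot y=v$. For every $h$, either $Y(h)\le y$ or $Y(h)\ge y$ coordinatewise. The terms $y_j-g_j(z_j/\xi)$ therefore never have opposite signs, and
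\[
\sum_ja_j\E\big(y_j-g_j(z_j/\xi)\big)^+=\int_0^1\Big(v-\sum_ja_jg_j(z_j/u)\Big)^+du .
\]

For a marked customer, \eqref{C3} now shows that the right side of \eqref{eq:H} is at most zero. For an unmarked customer, \eqref{C2} shows that the integrand vanishes for $u\le a\cdot z/f_\tau$. Elsewhere it is at most $f_\tau$. The integral is then at most $(f_\tau-a\cdot z)^+$, and the same conclusion follows. \qed

\section{Missing Proofs of Section~\ref{sec:closed}}\label{app:closed}

\subsection{Proof of Theorem~\ref{thm:closed}}

We use the following result of \citet{wang}. \emph{Suppose a distribution on $[\alpha,\omega]$ has a monotone density and a mean in $[\alpha+(\omega-\alpha)/L,\ \omega-(\omega-\alpha)/L]$. Then there are $L$ random variables, each with this distribution, whose sum is almost surely constant.}

\textbf{Parameters.} The function $\chi-L\kappa$ vanishes at $0$ and has derivative $e^{-b}(e^b-1)(e^b-L+1)$. So $b_1=0$ for $L\le2$, and $b_1>\ln(L-1)$ for $L\ge3$. For $L\ge3$ we also have $b_1>1$, because $(\chi-L\kappa)(1)=e-2-(L-1)/e<0$. Both $\chi$ and $\kappa$ increase where $e^b\ge L-1$, so $b_\theta\ge b_1$.

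Put $Q=\chi(b_1)$. For $\phi\in\{1,\theta\}$, let $\alpha_\phi=\phi/(e^{b_\phi}+L-1)$ and $\omega_\phi=e^{b_\phi}\alpha_\phi$. Then
\begin{equation}\label{eq:param}
\omega_\phi+(L-1)\alpha_\phi=\phi,\qquad\frac1{\alpha_\phi}+\frac{L-1}{\omega_\phi}=Q,\qquad Q\alpha_\phi=\frac\phi{\omega_\phi}=\kappa(b_\phi)-b_\phi .
\end{equation}
The middle identity and $b_\theta\ge b_1$ imply $\alpha_\theta\le\alpha_1\le\omega_1\le\omega_\theta$. The equation $Q=L\kappa(b_1)$ becomes
\begin{equation}\label{eq:root}
Lb_1=Q(1-L\alpha_1)=Q(\omega_1-\alpha_1).
\end{equation}

\textbf{A feasible function.} For $L\le2$, let $g_0(z)=\mathbf 1\{z\ge1/L\}$. For $L\ge3$, let
\[
g_0(z)=\min\Big\{1,\ \frac{(z-\alpha_1)^+}{\omega_1-\alpha_1}\Big\}.
\]
In both cases $\sum_jz_j\ge1$ implies $\sum_jg_0(z_j)\ge1$. For $L\ge3$ this holds because either some term equals $1$, or the sum is at least $(\sum_jz_j-L\alpha_1)/(1-L\alpha_1)$. Also, $\int dg_0(z)/z=Q/L$. This follows from \eqref{eq:root} for $L\ge3$, and from $Q=L^2$ for $L\le2$. Define
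\[
g(z)=\min\big\{\theta,\ (z-\alpha_\theta+L\alpha_\theta g_0(z))^+\big\}.
\]
Suppose $\sum_jz_j\ge f\in[1,\theta]$. Either some $g(z_j)$ equals $\theta$, or
\[
\sum_jg(z_j)\ge\sum_jz_j-L\alpha_\theta+L\alpha_\theta\sum_jg_0(z_j)\ge f .
\]
So $g$ is feasible in \eqref{eq:K}. It vanishes below $\alpha_\theta$ and reaches $\theta$ at $\omega_\theta$. Integration by parts gives
\[
\int_0^\infty\frac{g(z)}{z^2}dz=\int\frac{dg(z)}z=\ln\frac{\omega_\theta}{\alpha_\theta}+Q\alpha_\theta=\kappa(b_\theta).
\]

\textbf{Optimality.} The case $L=1$ follows from $g\ge\lfloor\cdot\rfloor_F$, so let $L\ge2$. Any feasible $g$ satisfies
\begin{equation}\label{eq:valid}
\sum_jg(z_j)\ge\min\Big\{\sum_jz_j,\ \theta\Big\}\qquad\text{whenever }\sum_jz_j\ge1 .
\end{equation}
We bound its integral separately inside and outside $[\alpha_1,\omega_1]$.

For $L\ge3$, consider the distribution on $[\alpha_1,\omega_1]$ with density proportional to $z^{-2}$. By \eqref{eq:root} and \eqref{eq:param}, its mean is
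\[
\frac{b_1\alpha_1\omega_1}{\omega_1-\alpha_1}=\frac{Q\alpha_1\omega_1}L=\frac1L=\alpha_1+\frac{\omega_1-\alpha_1}L .
\]
So there are $Z_1,\dots,Z_L$ with this distribution and sum $1$. By \eqref{eq:valid}, $\E\,g(Z_1)\ge1/L=\E Z_1$. Equivalently,
\begin{equation}\label{eq:mid}
\int_{\alpha_1}^{\omega_1}\frac{g(z)}{z^2}dz\ge\int_{\alpha_1}^{\omega_1}\frac{dz}z=b_1 .
\end{equation}
For $L=2$ the interval is a point and \eqref{eq:mid} is trivial.

For $z\ge\omega_1$, define $y(z)$ by $1/y+(L-1)/z=Q$. This function decreases from $\alpha_1$ to $1/Q$, satisfies $y(\omega_\theta)=\alpha_\theta$, and has $(L-1)z^{-2}dz=-y^{-2}dy$. The sum $z+(L-1)y(z)$ has derivative $1-(L-1)^2y^2/z^2$, which is nonnegative because $z/y\ge e^{b_1}\ge L-1$. This sum equals $1$ at $\omega_1$ and $\theta$ at $\omega_\theta$. Apply \eqref{eq:valid} to $z$ and $L-1$ copies of $y(z)$, and integrate against $z^{-2}dz$:
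\begin{align*}
\int_{\omega_1}^\infty\frac{g(z)}{z^2}dz+\int_{1/Q}^{\alpha_1}\frac{g(y)}{y^2}dy
&\ge\int_{\omega_1}^{\omega_\theta}\frac{z+(L-1)y(z)}{z^2}dz+\frac\theta{\omega_\theta}\\
&=\ln\frac{\omega_\theta}{\omega_1}+\ln\frac{\alpha_1}{\alpha_\theta}+\frac\theta{\omega_\theta}\ =\ \kappa(b_\theta)-b_1 .
\end{align*}
Adding \eqref{eq:mid} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:advice}}

Give each leg its own class, and let $g$ be optimal in \eqref{eq:K}. Take $g_k=\gamma g$ for all $k$, and $\lambda_j=\lambda(f_\tau)$ for $j\in\tau$. Then \eqref{C1} is \eqref{eq:explicit}, and \eqref{C2} is immediate. For \eqref{C3}, write $f=f_\tau$ and $w=\sum_jz_j$. The case $w=0$ is trivial. Otherwise $\sum_jg(z_j/u)\ge\lfloor w/u\rfloor_F$, so the left side is at most
\[
w\int_w^\infty\big(\beta f-\gamma\lfloor z\rfloor_F\big)^+z^{-2}dz\le(f-w)^++w\lambda(f).
\]
This proves that \eqref{eq:explicit} is sufficient. Since $\lambda(f)\le\beta-\gamma$, the condition $\beta\le1-\gamma(K-1)$ suffices for all tables.

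For the converses, let $(g,\lambda)$ be any certificate. For a planned type with one slot $j$ and fare $f$, condition \eqref{C3} at $z=f$ gives
\begin{equation}\label{eq:single}
\lambda_j\ge\int_f^\infty(\beta f-g(z))^+z^{-2}dz .
\end{equation}

If $L=1$, then $g\ge\gamma\lfloor\cdot\rfloor_F$. Let $e=\int(g-\gamma\lfloor z\rfloor_F)z^{-2}dz\ge0$. By \eqref{eq:single}, $\lambda_j\ge\lambda(f)-e$. Since $\sum_jU_j\le1$, condition \eqref{C1} implies \eqref{eq:explicit}.

For general $L$, let the table give all capacity to the one-slot type with the top fare $\bar f$. Then \eqref{eq:single} and \eqref{C1} give
\[
\int_0^{\bar f}g(z)z^{-2}dz+\beta\le1 .
\]
The function that equals $\min\{g,\gamma\bar f\}$ below $\bar f$ and $\gamma\bar f$ from $\bar f$ on still satisfies \eqref{C2}. Hence $\int_0^{\bar f}g(z)z^{-2}dz+\gamma\ge\gamma K$. Together these give $\beta\le1-\gamma(K-1)$. \qed

\subsection{Proof of Proposition~\ref{prop:weak}}

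Arrange $L$ legs of capacity $n$ in a cycle. The plan fills them with local passengers at fare $\theta$. Choose per-seat fares $1/L=r_1<\dots<r_m=\theta$. Since $\theta\ge2$, for each $h$ there is an integer $\ell\in[1,L]$ with $\ell r_h\in[1,\theta]$, and we take $\ell=1$ for $h=m$. In phase $h$, each of the $L$ arcs of $\ell$ consecutive legs is requested by $n$ customers at fare $\ell r_h$. The optimum after phase $h$ is $nLr_h$, and after phase $m$ the plan is optimal.

Let $R_h$ be the expected revenue after phase $h$, with $R_0=0$. Counting seats and summing by parts gives
\[
nL\ge\sum_{h\le m}\frac{R_h-R_{h-1}}{r_h}=\frac{R_m}{r_m}+\sum_{h<m}R_h\Big(\frac1{r_h}-\frac1{r_{h+1}}\Big)\ge nL\Big[\beta+\gamma\sum_{h<m}\Big(1-\frac{r_h}{r_{h+1}}\Big)\Big].
\]
Refining the grid yields $\beta\le1-\gamma\ln(L\theta)$.

For the second inequality, put $x=(L-1)e^{-b_\theta}\in[0,1]$. Then
\[
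K-1=b_\theta+x\le b_\theta+2\ln(1+x)=\ln\chi(b_\theta)=\ln(L\theta)+\ln\kappa(b_1),
\]
and $\kappa(b_1)=K(L,\{1\})$. \qed

\section{Missing Proofs of Section~\ref{sec:menu}}\label{app:menu}

\subsection{Proof of Theorem~\ref{thm:menu}}

\textbf{The policy.} Let $\bar z=\max_{\tau,\,j\in\tau}f_\tau/a_j$. Replacing $g_k(z)$ by $g_k(\min\{z,\bar z\})$ preserves both conditions, so assume that $g_k$ is constant from $\bar z$ on. Let $W_k(z)=\E\,g_k(z/\xi)$. As in Appendix~\ref{app:pareto}, $W_k$ is concave, continuous and nondecreasing. It satisfies $W_k(z)\le z$ and is constant from $\bar z$ on. Define
\[
\Psi_k(q)=\max_{0\le z\le\bar z}\{W_k(z)-(1-q)z\}.
\]
This function is finite, convex and nondecreasing, and $\Psi_k(0)=0$. For $q\le1$, the maximum over all $z\ge0$ is the same.

Consider customer $t$, and let $q_i$ be the fractions sold after the policy has served her. The policy maximizes a finite concave function over a polytope, so its optimality conditions provide prices $z_i\ge0$ with two properties:
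\begin{itemize}
\item $z_i$ maximizes $W_{k_i}(z)-(1-q_i)z$ over $z\ge0$;
\item the chosen $x$ maximizes $\sum_px_p(f_p-\sum_ja_jz_{i(j)})$ over $x\ge0$ with $\sum_px_p\le1$.
\end{itemize}
Here $z_i$ is a subgradient of $\Psi_{k_i}$ at $q_i$ plus the multiplier of the constraint $q_i\le1$. That multiplier is positive only if $q_i=1$, and then increasing a maximizer leaves it a maximizer.

Let $\eta_t=\max_p(f_p-\sum_ja_jz_{i(j)})^+$, where $p$ ranges over the menu. By the first property, $\Psi_{k_i}(q_i)$ grew in this step by at most $z_i$ times the growth of $q_i$. By the second, the revenue from customer $t$ is therefore at least $\eta_t$ plus the growth of $\sum_in_i\Psi_{k_i}(q_i)$. Writing $q_i^*$ for the final fractions, we obtain
\begin{equation}\label{eq:pd}
\Rev(I)\ge\sum_t\eta_t+\sum_in_i\Psi_{k_i}(q_i^*).
\end{equation}

Let $0<h<1$. Conditioning on whether $\xi<h$ shows that $W(hz)\ge hW(z)+(1-h)g(hz)$. Hence, dropping the class index,
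\[
\Psi(q_i)\ge W(hz_i)-(1-q_i)hz_i\ge h\Psi(q_i)+(1-h)g(hz_i),
\]
and so $\Psi(q_i^*)\ge\Psi(q_i)\ge g(hz_i)$. Apply \eqref{C4} at $hz$ and let $h\to1$. Every product $p$ on the menu of customer $t$ then satisfies
\[
\gamma f_p\le\eta_t+\sum_ja_j\Psi_{k(j)}(q^*_{i(j)}).
\]
By weak duality, the right side of \eqref{eq:pd} is at least $\gamma\,\Opt(I)$.

\textbf{The upper bound.} Suppose $\gamma$ is attainable, and let $\rho>1$ be rational. Restrict \eqref{LP} to unmarked configurations and $d=0$, with $m_c=o_{c0}=:o_c$. Replace its objective by $\delta\sum_c(\gamma f_c-\sigma_c)o_c$. We claim that the value is at most $1$.

Take a feasible solution and $R$ copies of the network of Section~\ref{sec:hard}, where $R\rho^{-t}$ is an integer for all $t\le T$. Let $\mathcal S_0$ contain all copies, and let $\mathcal S_{t+1}$ be a uniformly random subset of $\mathcal S_t$ of size $R\rho^{-t-1}$. Replace each customer of round $t$ by $\delta|\mathcal S_t|$ customers, whose menu consists of her product in every copy in $\mathcal S_t$.

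In hindsight, send these customers to the $\delta|\mathcal S_t|$ copies in $\mathcal S_t\setminus\mathcal S_{t+1}$, one to each. Every copy then serves at most one round, which is feasible by the capacity constraint. So, as $n\to\infty$,
\[
\Opt\ge RnST\,\delta\sum_cf_co_c-O(1).
\]

For a leg $i$ with cohort index $s$, let $Z_{it}=\rho^{t-s}$ if its copy lies in $\mathcal S_t$, and $Z_{it}=0$ otherwise. This is a martingale with respect to the sets $\mathcal S_0,\dots,\mathcal S_t$ and the coins of the algorithm. Let $X_{it}$ be the amount of leg $i$ sold in round $t$. It is determined by the same information, so
\[
\E\sum_tZ_{it}X_{it}=\E\Big[Z_{iT}\sum_tX_{it}\Big]\le n\rho^{-s}.
\]
Each product offered in configuration $c$ in round $t$ has $f_c\le\sigma_c+\sum_ja_jZ_{i(j),t}$. Summing over customers,
\[
\E[\Rev]\le RnST\,\delta\sum_c\sigma_co_c+Rn\big(S(T+2M)+O(1)\big),
\]
where the last $O(1)$ is as $S\to\infty$. Use $\E[\Rev]\ge\gamma\,\E[\Opt]$, divide by $RnST$, and let $n$, $S$ and $T$ tend to infinity in this order. The claim follows.

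By duality there is $G\ge0$ with $\delta\sum_\ell\rho^{-\ell}G_{k\ell}\le1$ for all $k$, and $\sum_ja_jG_{k(j),\ell_j}\ge\gamma f_c-\sigma_c$ for all $c$. Since $\sigma_c$ does not increase with the levels, the function $\tilde G$ defined in Appendix~\ref{app:pareto} satisfies the same inequalities. The passage to the limit given there, along rational $\rho$, yields the integral condition and \eqref{C4}. \qed

\subsection{Proof of Corollary~\ref{cor:hyper}}

Menus of size one give the accept/reject model. The upper bound therefore follows from Theorem~\ref{thm:closed}, and for unit capacities from Remark~\ref{rem:unit}.

For achievability, let $g$ and $g_0$ be as in the proof of Theorem~\ref{thm:closed}, and let $K=\kappa(b_\theta)$. We verify \eqref{C4} for $g/K$ and $\gamma=1/K$. Let $f\in[1,\theta]$ and $w=\sum_{j=1}^Lz_j$. We must show that $f-\sum_jg(z_j)\le K(f-w)^+$.

This is clear if some $g(z_j)$ equals $\theta$. Otherwise, use
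\[
\sum_jg_0(z_j)\ge1-\frac{(1-w)^+}{1-L\alpha_1}\qquad\text{and}\qquad\alpha_\theta\le\alpha_1
\]
to obtain
\[
f-\sum_jg(z_j)\le f-w+\frac{L\alpha_1(1-w)^+}{1-L\alpha_1}\le\frac{(f-w)^+}{1-L\alpha_1}.
\]
By \eqref{eq:root}, $1/(1-L\alpha_1)=\kappa(b_1)/b_1$. This is at most $K$, because $b_1>1$ for $L\ge3$ and $\kappa(b_1)\le\kappa(b_\theta)$. The analysis of the policy in Theorem~\ref{thm:menu} needs only bounded fares, so it applies to $F=[1,\theta]$. \qed

\end{document}
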